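\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\begin{document}
\title{How much of the shoving work is shear energy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the shoving model the activation energy of a glass-forming liquid is the elastic work done on the surroundings of a rearranging region, $\Delta E=G_\infty V_c$. The bulk modulus is absent because the region is taken to be a uniformly expanding sphere. The existing bound for other flow events concerns the far field, which holds little of the energy. This paper bounds the entire work, for any displacement of the region's surface. If the region is an ellipsoid with arbitrary axes, or a smooth convex body whose radii of curvature vary by at most a factor of three, the bulk share of the work is at most $(4-\sqrt7)/3\approx45\%$. The model then gives $G_\infty V_c/(3-4\nu)\le\Delta E\le G_\infty V_c$, where $\nu$ is the high-frequency Poisson ratio and $V_c$ is independent of the elastic constants. These bounds are optimal. Weaker shape-independent bounds, with a bulk share below $59\%$, are proved for all convex regions.
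\end{abstract}
\maketitle

\section{Introduction}

A liquid close to its glass transition relaxes by rare, localized rearrangements, known as flow events. Writing the average relaxation time as
\begin{equation}\label{tau}
\tau=\tau_0\exp\left(\frac{\Delta E(T)}{k_BT}\right),
\end{equation}
one finds for most liquids that $\Delta E$ grows on cooling. Elastic models ascribe this growth to a stiffening of the liquid at short times \cite{nem68,dyr06,pic26}. The shoving model of Dyre, Olsen and Christensen \cite{dyr96,dyr97} supposes that a sphere of volume $V$ must expand by $\Delta V$ before its molecules can rearrange. The expansion shears the surroundings without compressing them, and the work required is
\begin{equation}\label{old}
\Delta E=G_\infty V_c,\qquad V_c=\frac23\frac{(\Delta V)^2}{V}.
\end{equation}
Here $G_\infty$ is the high-frequency (plateau) shear modulus \cite{dyr12}.

Flow events have no reason to be spherical, and simulations often find them to be string-like \cite{don98}. Dyre pointed out that any loss of symmetry brings in the bulk modulus $K_\infty$, and listed this among the possible sources of error in Eq.~(\ref{old}) \cite{dyr97}. Since $K_\infty$ is typically several times $G_\infty$, the error need not be small.

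This paper determines how large the error can be. We keep the model's description of the surroundings as a linear, homogeneous, isotropic solid, and assume no symmetry of the displacement. Section II reviews earlier estimates. Section III derives the inequalities that replace Eq.~(\ref{old}); the main results are Eqs.~(\ref{fI})--(\ref{WV}) and (\ref{new}). Section IV shows that for ellipsoids they cannot be improved. From now on we drop the subscript $\infty$ and write
\begin{equation}
k=\frac KG,\qquad a=k+\frac13=\frac1{1-2\nu},
\end{equation}
where $\nu$ is the Poisson ratio and $K,G>0$.

\section{Earlier estimates of the bulk contribution}

Dyre and Olsen \cite{dyr04} estimated the barrier from the vibrational mean-square displacement. They found that less than $8\%$ of its temperature dependence comes from $K$. The result follows from an average over longitudinal and transverse phonons. It does not bound the work done in a given flow event.

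The closest predecessor of the present work is Dyre's calculation for an arbitrary point defect \cite{dyr07}. A dipole expansion shows that, on a sphere far from the defect,
\begin{equation}\label{far}
\frac{\text{bulk energy}}{\text{shear energy}}\le\frac{2k}{9k^2+8k+4}\le\frac1{10}.
\end{equation}
The figure of $10\%$ has been quoted for the total elastic energy of anisotropic flow events \cite{dyr04b}. However, as Ref.~\cite{dyr07} itself stresses, the energy density decays as $r^{-6}$, so most of the work is stored where the expansion is unreliable. We shall see that Eq.~(\ref{far}) is false for the total work.

The near field can be included if the deformation is specified in advance. Eshelby's solution \cite{esh57} does this for an ellipsoid with a uniform transformation strain, and Hasyim and Mandadapu \cite{has21} compute barriers for localized pure shear. Mirigian and Schweizer \cite{mir13} add a local barrier to the elastic one, but keep a radial displacement field. Such calculations treat particular families of deformations, whereas the deformation at a real transition state is unknown. What is needed is an estimate that covers the whole of the surroundings and all deformations at once.

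\section{Shoving model without spherical symmetry}

Let the rearranging region be a compact convex set $C$ with nonempty interior. Its exterior is denoted by $\Omega$, and $d(x)$ is the distance from $x$ to $C$. We say that $C$ is of \emph{class I} if it is an ellipsoid, or if it has a $C^2$ surface whose principal radii of curvature all lie in $[R/3,R]$ for some $R$. The ellipsoids may be as flat or as slender as one likes. \emph{Class II} consists of all convex regions, including those with edges and corners.

Integrals are over $\Omega$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm. A displacement field $u$ is admissible if $\nabla u\in L^2$ and $u$ vanishes at infinity in the sense that $u\in L^6$. Admissible fields can be approximated in the norm $\|\nabla u\|$ by smooth fields of bounded support. Those that vanish on $\partial C$ form a Hilbert space $\mathcal D_0$, in which smooth fields with compact support in $\Omega$ are dense \cite{gal11}.

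Let $\varepsilon$ be the strain tensor and $\theta=\dv u$. The elastic energy is \cite{lan70}
\begin{equation}\label{W}
W=\frac K2\|\theta\|^2+G\left\|\varepsilon-\tfrac13\theta I\right\|^2=\frac G2\,Q_a(u),
\qquad Q_a(u)\equiv2\|\varepsilon\|^2+(a-1)\|\theta\|^2 .
\end{equation}
For $v\in\mathcal D_0$, integration by parts gives
\begin{equation}\label{parts}
\|\nabla v\|^2=\|\dv v\|^2+\|\curl v\|^2,\qquad
Q_a(v)=\|\nabla v\|^2+a\|\dv v\|^2 .
\end{equation}
The flow event imposes a displacement $b$ on $\partial C$, which may be the boundary value of any admissible field. By Eq.~(\ref{parts}) and the Lax--Milgram lemma, exactly one admissible field with this boundary value minimizes $W$. This \emph{equilibrium field} is the admissible solution of $\nabla^2u+a\nabla\theta=0$, and it satisfies
\begin{equation}\label{orth}
Q_a(u+v)=Q_a(u)+Q_a(v)\qquad(v\in\mathcal D_0).
\end{equation}
Its energy is the shoving work $W(b)$. For $b\ne0$ the bulk share of this work is
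\begin{equation}\label{f}
f=\frac{k\|\theta\|^2}{Q_a(u)} .
\end{equation}

Our bounds follow from two properties of $\Omega$:
\begin{itemize}
\item[(A)] $Q_s(u)\ge0$, that is, $(1-s)\|\theta\|^2\le2\|\varepsilon\|^2$, for every admissible $u$.
\item[(B)] Every $\theta\in L^2(\Omega)$ is the divergence of some $v\in\mathcal D_0$ with $\|\nabla v\|^2\le\Lambda\|\theta\|^2$.
\end{itemize}
We shall prove them with the constants
\begin{equation}\label{const}
(s,\Lambda)=(0,2)\ \text{ for class I},\qquad
(s,\Lambda)=(\tfrac19,3)\ \text{ for class II}.
\end{equation}
Both proofs use an auxiliary function $\rho$ on $\mathbb R^3$ that vanishes on $C$ and has a globally Lipschitz gradient. Thus $\rho=O(d^2)$ and $\nabla\rho=O(d)$ uniformly in $\Omega$. The Hessian $H=\nabla\nabla\rho$ exists almost everywhere and is bounded; its eigenvalues are $h_1,h_2,h_3$. We first reduce (A) and (B) to conditions on these eigenvalues, and then construct $\rho$.

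Consider (A). The cofactor matrix of the gradient of a smooth field has divergence-free rows. Since $\nabla\rho$ vanishes on $C$, integration by parts gives
\begin{equation}\label{null}
\int H_{ij}(\cof\nabla u)_{ij}=0
\end{equation}
for smooth $u$ of bounded support, and by approximation for all admissible $u$. At each point we evaluate the integrand in the principal axes of $H$. With $\omega=\frac12\curl u$ it equals $\sum h_i(\varepsilon_{jj}\varepsilon_{ll}-\varepsilon_{jl}^2+\omega_i^2)$. Here and below, such sums run over the three cyclic permutations $(i,j,l)$ of $(1,2,3)$. Adding $2c$ times Eq.~(\ref{null}) to $Q_s$, where $c$ is a constant, we get
\begin{align}
Q_s(u)&=\int\Big[F(\varepsilon_{11},\varepsilon_{22},\varepsilon_{33})
+\sum(4-2ch_i)\varepsilon_{jl}^2+2c\sum h_i\omega_i^2\Big],\\
F(e_1,e_2,e_3)&=2\sum e_i^2+2c\sum h_ie_je_l-(1-s)\Big(\sum e_i\Big)^2 .\label{F}
\end{align}
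Hence (A) holds if, for some $c\in[0,2]$ and almost everywhere in $\Omega$,
\begin{equation}\label{condA}
0\le h_i\le1\quad\text{and the quadratic form $F$ is nonnegative.}
\end{equation}

Next consider (B). Let a scalar $p$ and a vector $q$, both square integrable, satisfy
\begin{equation}\label{conj}
\nabla p=\curl q,\qquad\dv q=0
\end{equation}
in $\Omega$. Both are then harmonic, and hence smooth. The tensor $M_{ij}=q_iq_j+\frac12(p^2-|q|^2)\delta_{ij}$ has divergence
\begin{equation}
(\curl q)\times q+p\nabla p=\nabla p\times q+p\curl q=\curl(pq),
\end{equation}
so $\partial_i\partial_jM_{ij}=0$. We multiply this equation by $\eta_n\rho$ and integrate twice by parts. The cutoff $\eta_n$ is the product of the indicator functions of $\{d>1/n\}$ and $\{d<n\}$, mollified on the scales $1/(2n)$ and $n/2$ respectively. Uniformly in $n$ one has $\nabla\eta_n=O(d^{-1})$ and $\nabla\nabla\eta_n=O(d^{-2})$. The Hessian of $\eta_n\rho$ therefore stays bounded while tending to $H$ almost everywhere. As $M$ is integrable, dominated convergence gives $\int H_{ij}M_{ij}=0$, that is,
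\begin{equation}\label{rellich}
\int(\tr H)\,p^2=\int\left[(\tr H)|q|^2-2\,q\cdot Hq\right].
\end{equation}
Suppose that, almost everywhere in $\Omega$,
\begin{equation}\label{condB}
\tr H\ge1,\qquad\tr H-2h_i\le\Lambda-1\quad(i=1,2,3).
\end{equation}
Then Eq.~(\ref{rellich}) implies
\begin{equation}\label{fried}
\|p\|^2\le(\Lambda-1)\|q\|^2 .
\end{equation}

The step from Eq.~(\ref{fried}) to (B) is known for bounded domains \cite{hor83,vel98,cos15}, and the argument carries over as follows. For $g\in L^2(\Omega)$ define $v_g\in\mathcal D_0$ by requiring $\int\nabla v_g:\nabla v=\int g\dv v$ for all $v\in\mathcal D_0$. Put $Sg=\dv v_g$. The operator $S$ is bounded, and it is self-adjoint because $\int g'Sg=\int\nabla v_{g'}:\nabla v_g$. Since $\nabla^2v_g=\nabla g$, the fields $p=(S-1)g$ and $q=\curl v_g$ obey Eq.~(\ref{conj}). By Eq.~(\ref{parts}), $\|q\|^2=\int g\,S(1-S)g$. Equation (\ref{fried}) thus becomes the operator inequality
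\begin{equation}
(1-S)(\Lambda S-1)\ge0,
\end{equation}
which confines the spectrum of $S$ to $[1/\Lambda,1]$. Given $\theta$, take $g=S^{-1}\theta$. Then $\dv v_g=\theta$ and $\|\nabla v_g\|^2=\int\theta S^{-1}\theta\le\Lambda\|\theta\|^2$, which is (B).

It remains to find, for each type of region, a function $\rho$ that satisfies Eqs.~(\ref{condA}) and (\ref{condB}).

For an \emph{ellipsoid} with semiaxes $R_i$, define $\lambda(x)>0$ in $\Omega$ by $\sum x_i^2/(R_i^2+\lambda)=1$. With $D(\xi)=\prod_i(1+\xi/R_i^2)^{1/2}$, put
\begin{equation}\label{rhoell}
\rho(x)=\frac14\int_0^{\lambda(x)}\left(\sum_i\frac{x_i^2}{R_i^2+\xi}-1\right)\frac{d\xi}{D(\xi)} .
\end{equation}
The integrand vanishes at the upper limit, so $\partial_i\rho=\frac12x_i\int_0^\lambda d\xi/[(R_i^2+\xi)D]$, which tends to zero on $\partial C$. Let $N_i=x_i/(R_i^2+\lambda)$. Then $\nabla\lambda=2N/|N|^2$, and
\begin{equation}
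H_{ij}=\frac{\delta_{ij}}2\int_0^\lambda\frac{d\xi}{(R_i^2+\xi)D(\xi)}+\frac{N_iN_j}{|N|^2D(\lambda)} .
\end{equation}
Both terms are nonnegative matrices. Because $\sum(R_i^2+\xi)^{-1}=2D'/D$, their traces are $1-1/D(\lambda)$ and $1/D(\lambda)$. Hence $h_i\ge0$ and $\tr H=1$, whatever the axes, and Eq.~(\ref{condB}) holds with $\Lambda=2$. For $c=2$ and $s=0$, Eq.~(\ref{F}) reads
\begin{equation}\label{F2}
F=\sum e_i^2+2\sum(2h_i-1)e_je_l .
\end{equation}
When $\tr H=1$ this equals $\sum h_i(e_j+e_l-e_i)^2\ge0$, so Eq.~(\ref{condA}) holds too.

For a \emph{body with radii of curvature in $[R/3,R]$} we let $\rho$ be a function of $d$ alone. Put $y=R/(R+d)\in(0,1)$ and $h=(1-y^3)/3$, and take $\rho'(d)=(R+d)h$. If $r_1,r_2$ are the principal radii at the nearest point of $\partial C$, the eigenvalues of $H$ are $\rho'/(r_1+d)$, $\rho'/(r_2+d)$ and $\rho''$. Thus
\begin{equation}
h_1=ht_1,\quad h_2=ht_2,\quad h_3=1-2h,\qquad
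1\le t_i=\frac{R+d}{r_i+d}\le t_*\equiv\frac3{3-2y}\le3 .
\end{equation}
We have $h_1,h_2\le(1-y^3)/(3-2y)\le\frac12$, because $2y(1-y^2)\le4y(1-y)\le1$. Equation (\ref{condB}) with $\Lambda=2$ now follows from
\begin{gather*}
\tr H=1+h(t_1+t_2-2)\ge1,\qquad\tr H-2h_3\le h_1+h_2\le1,\\
\tr H-2h_{1,2}\le1+h(|t_1-t_2|-2)\le1 .
\end{gather*}
The matrix of the form (\ref{F2}) has unit diagonal and off-diagonal entries in $[-1,1]$. It is therefore nonnegative if its determinant, $16h_1h_2h_3-4(\tr H-1)^2$, is. This requires
\begin{equation}\label{det}
(t_1+t_2-2)^2-\tfrac43(1+2y^3)\,t_1t_2\le0 .
\end{equation}
The left side is convex in each $t_i$ separately, so it suffices to check the corners of $[1,t_*]^2$. The corner $(1,1)$ is trivial. At $(1,t_*)$ and $(t_*,1)$ we use $(t_*-1)^2/t_*\le4/3$. At $(t_*,t_*)$, Eq.~(\ref{det}) reduces to $\frac43y^2\le1+2y^3$, which holds because $1+2y^3\ge3y^2$. This proves Eq.~(\ref{const}) for class I.

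For a \emph{general convex region} take $\rho=d^2/2$. This function is convex. Its gradient is the vector to $x$ from the nearest point of $C$, which has Lipschitz constant one and grows at unit rate along each normal ray. So $0\le h_i\le1$, and one eigenvalue equals one. This gives Eq.~(\ref{condB}) with $\Lambda=3$. Now take $c=6/5$ and $s=1/9$. Since $F$ is affine in the $h_i$, it suffices, after relabeling the axes, to check three values of $(h_1,h_2,h_3)$:
\begin{align}
(0,0,1):\quad F&=\tfrac25(e_1-e_2)^2+\tfrac2{45}(4e_1+4e_2-5e_3)^2,\nonumber\\
(1,1,0):\quad F&=(e_1-e_2)^2+\tfrac19\left(e_1+e_2+\tfrac{14}5e_3\right)^2+\tfrac6{25}e_3^2,\\
(1,1,1):\quad F&=\tfrac45(e_1^2+e_2^2+e_3^2)+\tfrac{14}{45}(e_1+e_2+e_3)^2 .\nonumber
\end{align}
All three are nonnegative, which proves Eq.~(\ref{const}) for class II.

We can now estimate the shoving work. Let $u$ be an equilibrium field with $\theta\ne0$; if $\theta=0$, the bounds below are immediate. Among the fields $v\in\mathcal D_0$ with $\dv v=\theta$, choose the one with the least $\|\nabla v\|$, and write $\|\nabla v\|^2=L\|\theta\|^2$. By (B), $L\le\Lambda$. By (A) and Eqs.~(\ref{parts}) and (\ref{orth}), for every real $t$,
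\begin{equation}
0\le Q_s(u+tv)=Q_a(u)+\left[(a+L)t^2-(a-s)(1+t)^2\right]\|\theta\|^2 .
\end{equation}
Choosing $t=(a-s)/(L+s)$, and noting that $a>1/3>s$, we find
\begin{equation}\label{key}
\frac{Q_a(u)}{\|\theta\|^2}\ge\frac{(a-s)(a+L)}{s+L}\ge\frac{(a-s)(a+\Lambda)}{s+\Lambda}.
\end{equation}
Substitution into Eq.~(\ref{f}) shows that, \emph{for every surface displacement},
\begin{align}
f&\le\frac{18k}{(3k+1)(3k+7)}\le\frac{4-\sqrt7}3=0.451\ldots&&\text{(class I)},\label{fI}\\
f&\le\frac{84k}{(9k+2)(3k+10)}\le\frac7{8+\sqrt{15}}=0.589\ldots&&\text{(class II)}.\label{fII}
\end{align}
The maxima occur at $k^2=7/9$ and $k^2=20/27$. Around a region of class I the shear energy thus exceeds the bulk energy at every Poisson ratio. Around any convex region it does so if $k\ge2.36$, and in particular if $\nu\ge0.315$.

To obtain the analog of Eq.~(\ref{old}), define the volume
\begin{equation}\label{Vb}
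V_b=\min\left\{\|\varepsilon(u')\|^2:\ u'\text{ admissible},\ u'=b\text{ on }\partial C,\ \dv u'=0\right\}.
\end{equation}
It depends on $C$ and $b$, but not on $K$ or $G$. The fields allowed here are $u'=u-v$ with $v\in\mathcal D_0$ and $\dv v=\theta$. For them $2\|\varepsilon(u')\|^2=Q_a(u')$, so Eqs.~(\ref{parts}) and (\ref{orth}) give
\begin{equation}\label{Vid}
2V_b=Q_a(u)+(a+L)\|\theta\|^2 .
\end{equation}
By Eq.~(\ref{key}) the right side lies between $Q_a(u)$ and $Q_a(u)/\phi$, where $\phi=(a-s)/(a+\Lambda)$. In terms of the Poisson ratio,
\begin{equation}\label{WV}
\phi\,GV_b\le W(b)\le GV_b,\qquad
\phi=\frac1{3-4\nu}\ \text{ (class I)},\quad
\phi=\frac{4+\nu}{9(2-3\nu)}\ \text{ (class II)}.
\end{equation}

Two sets of moduli can be compared more tightly than Eq.~(\ref{WV}) suggests. For fixed $b\neq0$, the quantity $\mathcal Q(a)=2W/G$ is a minimum of affine functions of $a$. It is therefore concave and locally Lipschitz, with derivative $\|\theta\|^2$ almost everywhere. Equation (\ref{key}) states that $0\le d\ln\mathcal Q/da\le d\ln\phi/da$. On integration we find that, when $(K,G)$ changes to $(K',G')$,
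\begin{equation}\label{ratio}
\alpha_-W(b)\le W'(b)\le\alpha_+W(b),
\end{equation}
where $\alpha_-$ and $\alpha_+$ are the smaller and the larger of $G'/G$ and $\phi'G'/(\phi G)$.

Because these inequalities hold for all $b$, they apply to the barrier even though the transition state is unknown and may move with temperature. Let $Z$ be the configuration of the region, $b(Z)$ the displacement it imposes, and $U(Z)$ its inner energy. Both are zero in the initial state. The activation energy is the height of the lowest pass,
\begin{equation}\label{pass}
\Delta E=\inf_{\text{paths}}\ \sup_{Z\in\text{path}}\ \big[U(Z)+W(b(Z))\big],
\end{equation}
where the paths are those that accomplish a rearrangement. Let $\Delta E_0(G)$ be the same expression with $W(b)$ replaced by $GV_b$. This is the barrier in an incompressible medium, and it does not involve $K$. Infima and suprema preserve inequalities, so for \emph{any} inner energy
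\begin{equation}\label{inner}
\Delta E_0(\phi G)\le\Delta E\le\Delta E_0(G).
\end{equation}

The shoving model neglects the inner energy. The harsh repulsions then merely decide which paths are permitted, and $U=0$ along those. In this case $\Delta E_0(G)=GV_c$, with the characteristic volume
\begin{equation}\label{Vc}
V_c=\inf_{\text{paths}}\ \sup_{Z\in\text{path}}V_{b(Z)} .
\end{equation}
For regions of class I we arrive at
\begin{equation}\label{new}
\frac{GV_c}{3-4\nu}\le\Delta E\le GV_c .
\end{equation}
For class II the factor $1/(3-4\nu)$ is replaced by the second $\phi$ of Eq.~(\ref{WV}). A uniformly expanding sphere has $\theta=0$, so the upper bound is an equality and Eq.~(\ref{old}) is recovered.

Finally, suppose that the permitted paths and $\tau_0$ do not depend on temperature. This corresponds to the constant $V_c$ of Ref.~\cite{dyr96}. Equation (\ref{ratio}) then holds with $\Delta E$ in place of $W$. (For a fixed inner energy $U\ge0$ it holds with the factors $\min(1,\alpha_-)$ and $\max(1,\alpha_+)$.) Taking the glass transition temperature $T_g$ as reference, we obtain for $U=0$ and class I that
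\begin{equation}\label{band}
\frac{\ln[\tau(T)/\tau_0]}{\ln[\tau(T_g)/\tau_0]}\quad\text{lies between}\quad
X\equiv\frac{G(T)\,T_g}{G(T_g)\,T}\quad\text{and}\quad
X\,\frac{3-4\nu(T_g)}{3-4\nu(T)} .
\end{equation}
The original model predicts the value $X$. If, for instance, $\nu$ rises from $1/3$ at $T_g$ to $0.40$ at $T$, the two limits differ by $19\%$. For class II they differ by $27\%$.

\section{Optimality of the bounds}

We first show that, for \emph{every} region of class I and every $k$, neither the $k$-dependent bound in Eq.~(\ref{fI}) nor Eq.~(\ref{WV}) can be improved. The upper bound in Eq.~(\ref{WV}) is attained by the divergence-free equilibrium field $\nabla|x-x_0|^{-1}$, with $x_0$ inside $C$.

For the other bounds, put the origin on $\partial C$ with the outward normal $n$ along the $x_3$ axis. Let $\chi=|x+n|^{-1}$ and
\begin{equation}\label{ext}
u=\left(1+\frac a2\right)\left(n\,\partial_3\chi-\frac12\nabla\chi\right)-\frac a2\,x_3\nabla\partial_3\chi .
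\end{equation}
Away from $x=-n$ one finds $\theta=\partial_3^2\chi$ and $\nabla^2u=-a\nabla\theta$. The field exerts no net force, since $\nabla u=O(|x|^{-3})$, and by symmetry no net torque.

In the half-space $x_3>0$ we take the Fourier transform in $(x_1,x_2)$, with wave vector $\kappa m$, where $|m|=1$. The transform of $\chi$ is proportional to $e^{-\kappa x_3}$, so $\nabla$ acts on it as $\kappa\zeta$, with $\zeta=im-n$. This gives
\begin{equation}
\hat\varepsilon=\hat\theta\left[\frac12(m\otimes m+n\otimes n)+\frac a4(2\kappa x_3-1)\,\zeta\otimes\zeta\right].
\end{equation}
Since $\zeta\cdot\zeta=0$ and $|\zeta|^2=2$, we have $|\hat\varepsilon|^2=|\hat\theta|^2[\frac12+\frac14a^2(2\kappa x_3-1)^2]$. The average of $(2\kappa x_3-1)^2$ with weight $e^{-2\kappa x_3}$ is one. For integrals over the half-space, therefore,
\begin{equation}\label{eq}
\frac{Q_a(u)}{\|\theta\|^2}=\frac{a(a+2)}2,
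\end{equation}
which is equality in Eq.~(\ref{key}).

For small $\delta$ the singularity of $u(x/\delta)$ lies inside $C$, so this is an equilibrium field in $\Omega$. As $\delta\to0$ the magnified domains $\Omega/\delta$ decrease to the half-space, up to a set of measure zero. By dominated convergence the ratio $Q_a/\|\theta\|^2$ tends to the value (\ref{eq}), and $f$ tends to $18k/[(3k+1)(3k+7)]$. Moreover, Eq.~(\ref{key}) forces $L\to2$, and Eq.~(\ref{Vid}) then gives $W/(GV_b)\to a/(a+2)=1/(3-4\nu)$. Equation (\ref{new}) is optimal as well, because any $b$ is the transition state of a model whose only path takes the surface displacement linearly from zero to $b$ and back.

The fields just constructed are concentrated near one point of the surface, but a large bulk share does not require such fine structure. Consider plane strain, with $w=x_1+ix_2=re^{i\vartheta}$. For analytic $\Phi$ and $\Psi$ the field
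\begin{equation}\label{KM}
u_1+iu_2=(a+2)\Phi-aw\overline{\Phi'}-\overline\Psi
\end{equation}
solves the equilibrium equation \cite{mus53}. It has $\theta=4\,\mathrm{Re}\,\Phi'$, and the integrand of $Q_a$ is
\begin{equation}\label{dens}
a\theta^2+4\,|a\bar w\Phi''+\Psi'|^2 .
\end{equation}
Outside the cylinder $r=1$ take $\Phi=1/w$ and $\Psi=a/w^3$. The surface displacement is $(a+2)\bar w$, a uniform shear of the cross section. Per unit length, $\|\theta\|^2=8\pi$ and $Q_a=8\pi a+4\pi a^2$, which again gives Eq.~(\ref{eq}). An infinite string whose circular cross section is uniformly sheared thus attains the bound exactly. At $k=5/2$ its bulk share is $36.5\%$.

We next show that the bound for class I does not extend to all convex regions. Let $C$ be a cube. Near the midpoint of an edge, $\Omega$ is the wedge $|\vartheta|<3\pi/4$, over which $e^{2i\vartheta}$ has the average $\mu=-2/(3\pi)$. In Eq.~(\ref{KM}) take $\Phi=i\gamma^{-1}\sin(\gamma\ln w)$ and $\Psi=a\mu\Phi$, with $\gamma>0$ small. Then $u$ is bounded and $\nabla u=O(1/r)$. Up to terms of order $\gamma/r$,
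\begin{equation}\label{wedge}
\theta=\frac{4\sin\vartheta\cos(\gamma\ln r)}r,\qquad
a\bar w\Phi''+\Psi'=\frac{ia\cos(\gamma\ln r)}w\left(\mu-e^{-2i\vartheta}\right).
\end{equation}

Multiply $u$ by $\psi=\psi_0(x)\psi_1(r/\delta)$. The smooth function $\psi_0$ is supported in a small ball about the midpoint and equals one near its center. The smooth function $\psi_1$ is zero below $1$ and one above $2$. As $\delta\to0$ at fixed $\gamma$, $\|\nabla\psi\|$ stays bounded, while $Q_a(\psi u)$ and $\|\dv(\psi u)\|^2$ grow in proportion to $\ln(1/\delta)$.

The field $\psi u$ is nearly in equilibrium. For $v\in\mathcal D_0$ the bilinear form of $Q_a$ vanishes on the pair $(u,\psi v)$. On the pair $(\psi u,v)$ it is therefore bounded by a constant times $\int|\nabla\psi|\,(|\nabla v|+|v|/r)$. This is at most a constant times $\|\nabla v\|$, by Poincar\'e's inequality on the circular arcs that join the two faces. The equilibrium field with the boundary value of $\psi u$ thus differs from $\psi u$ by a field of bounded energy, which does not affect the limiting ratio.

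The angular averages of $16\sin^2\vartheta$ and $|\mu-e^{-2i\vartheta}|^2$ are $8(1-\mu)$ and $1-\mu^2$. Letting $\delta\to0$ and then $\gamma\to0$, Eqs.~(\ref{dens}) and (\ref{wedge}) give
\begin{equation}\label{cube}
\frac{Q_a}{\|\theta\|^2}\to a+\frac{1+\mu}2\,a^2=a+\left(\frac12-\frac1{3\pi}\right)a^2 .
\end{equation}
This is less than the value (\ref{eq}) for every $k$. At $k=1$ it gives $f>0.49$. The best constant for all convex regions consequently lies between $0.49$ and $0.59$.

Without any condition on the shape there is no bound below one. If the region is a closed shell, it can compress the enclosed liquid uniformly and leave the outside at rest, and then $f=1$.

\section{Discussion}

Reference \cite{dyr97} rests the shoving model on three postulates: that the barrier is mainly elastic, that the elastic energy resides in the surroundings, and that it is mainly shear energy. The third was derived there for one displacement of one shape, and in Ref.~\cite{dyr07} for the far field of a general defect. It has now been proved for the total work and for all displacements of any region of class I. Any localized flow event can be enclosed in an ellipsoid, so the result always applies if the enclosed material is counted as part of the region.

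The margin is much narrower than the far field suggests. The bulk share can approach $45\%$, against at most $1/11$ according to Eq.~(\ref{far}). Nevertheless, the factor $3-4\nu$ varies slowly, so the prediction for $\tau(T)$ changes only modestly. Equation (\ref{band}) can be tested on any liquid for which both high-frequency moduli are known. Within the model, data outside its limits cannot be explained by flow events of class I, however asymmetric.

The following limitations remain. 1) The surroundings are a linear, homogeneous continuum without prestress, which is questionable at molecular distances. 2) The inner energy is allowed for in Eq.~(\ref{inner}), but we have not shown that it is small. 3) The volume $V_c$ is not calculated, and Eq.~(\ref{band}) assumes that the molecular constraints are independent of temperature. 4) The constants for class II are not claimed to be optimal. Whether shear energy dominates around every convex region at every Poisson ratio is left open.

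Several of the tools are borrowed. Adding a null Lagrangian to an energy, as in Eq.~(\ref{null}), is the translation method of the theory of composites \cite{mil02}. The spectrum of $S$ is the Cosserat spectrum, which is classical for the exterior of a sphere \cite{mik73}. Equation (\ref{fried}) is an inequality of Friedrichs' type, and its link with (B) is due to Horgan and Payne \cite{hor83}, Velte \cite{vel98}, and Costabel and Dauge \cite{cos15}. The function (\ref{rhoell}) comes from the Newtonian potential of an ellipsoid and is familiar from the theory of null quadrature domains \cite{sak81,fri86}. In the plane that theory gives Eq.~(\ref{fried}) outside an ellipse directly. The number $\frac12-\frac1{3\pi}$ in Eq.~(\ref{cube}) is the known endpoint of the Cosserat spectrum generated by a right-angled edge \cite{cos14}, and $3-4\nu$ is Kolosov's constant of plane strain \cite{mus53}.

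To our knowledge, the constants (\ref{const}) for the exteriors of general ellipsoids and convex bodies in three dimensions are new, as are the resulting bounds on the shoving work. Their independence of the axis ratios is special to the exterior. Inside an ellipsoid the best constant in (B), for $\theta$ of zero mean, is $R_{\max}^2\sum_iR_i^{-2}$ \cite{and26}, which diverges for flat or slender shapes. Outside it is exactly $2$ for all axes.

\begin{thebibliography}{99}
\bibitem{nem68} S. V. Nemilov, Russ. J. Phys. Chem. {\bf 42}, 726 (1968).
\bibitem{dyr06} J. C. Dyre, Rev. Mod. Phys. {\bf 78}, 953 (2006).
\bibitem{pic26} M. Pica Ciamarra, J. C. Dyre, E. Lerner, and M. Wyart, {\it Theories of the glass transition based on local excitations}, arXiv:2603.05209.
\bibitem{dyr96} J. C. Dyre, N. B. Olsen, and T. Christensen, Phys. Rev. B {\bf 53}, 2171 (1996).
\bibitem{dyr97} J. C. Dyre, {\it Why are glass-forming liquids non-Arrhenius?}, arXiv:cond-mat/9712065.
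\bibitem{dyr12} J. C. Dyre and W. H. Wang, J. Chem. Phys. {\bf 136}, 224108 (2012).
\bibitem{don98} C. Donati {\it et al.}, Phys. Rev. Lett. {\bf 80}, 2338 (1998).
\bibitem{dyr04} J. C. Dyre and N. B. Olsen, Phys. Rev. E {\bf 69}, 042501 (2004).
\bibitem{dyr07} J. C. Dyre, Phys. Rev. B {\bf 75}, 092102 (2007).
\bibitem{dyr04b} J. C. Dyre, T. Christensen, and N. B. Olsen, {\it Elastic models for the non-Arrhenius viscosity of glass-forming liquids}, arXiv:cond-mat/0411334.
\bibitem{esh57} J. D. Eshelby, Proc. R. Soc. London A {\bf 241}, 376 (1957).
\bibitem{has21} M. R. Hasyim and K. K. Mandadapu, J. Chem. Phys. {\bf 155}, 044504 (2021).
\bibitem{mir13} S. Mirigian and K. S. Schweizer, J. Phys. Chem. Lett. {\bf 4}, 3648 (2013).
\bibitem{gal11} G. P. Galdi, {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed. (Springer, New York, 2011), Chap. II.
\bibitem{lan70} L. D. Landau and E. M. Lifshitz, {\it Theory of Elasticity}, 2nd ed. (Pergamon, Oxford, 1970).
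\bibitem{hor83} C. O. Horgan and L. E. Payne, Arch. Ration. Mech. Anal. {\bf 82}, 165 (1983).
\bibitem{vel98} W. Velte, Z. Anal. Anwend. {\bf 17}, 843 (1998).
\bibitem{cos15} M. Costabel and M. Dauge, Arch. Ration. Mech. Anal. {\bf 217}, 873 (2015).
\bibitem{mus53} N. I. Muskhelishvili, {\it Some Basic Problems of the Mathematical Theory of Elasticity} (Noordhoff, Groningen, 1953).
\bibitem{mil02} G. W. Milton, {\it The Theory of Composites} (Cambridge University Press, Cambridge, 2002).
\bibitem{mik73} S. G. Mikhlin, Russ. Math. Surv. {\bf 28}(3), 45 (1973).
\bibitem{sak81} M. Sakai, J. Anal. Math. {\bf 40}, 144 (1981).
\bibitem{fri86} A. Friedman and M. Sakai, Indiana Univ. Math. J. {\bf 35}, 607 (1986).
\bibitem{cos14} M. Costabel, M. Crouzeix, M. Dauge, and Y. Lafranche, {\it The inf-sup constant for the divergence on corner domains}, arXiv:1402.3659.
\bibitem{and26} K. Ando, H. Kang, Y. Miyanishi, and M. Putinar, {\it Geometric Analysis on Spaces of Harmonic Fields}, arXiv:2612.49808, Chap. 10.
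\end{thebibliography}

\end{document}
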